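\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\Z{\mathbb{Z}}
\def\<{\langle}
\def\>{\rangle}
\def\e{\varepsilon}
\def\Brodsky{Brodski\u\i}

\newenvironment{pfof}[1]{\par\medskip\noindent{\em Proof of #1.}}{\hfill$\square$\par\medskip}

\begin{document}

\begin{abstract}
Levin's conjecture predicts that an equation $w(t)=1$ over a torsion-free group $G$ has a solution in a larger group unless $w$ is conjugate into $G$. We prove that every non-constant word $w(t)$ can be made to centralise $G$, and more generally to induce any prescribed isomorphism between subgroups of $G$. The same method shows that solvability of singular equations survives arbitrary substitutions, and gives new cases of the Freiheitssatz for one-relator products of torsion-free groups. We do not settle the conjecture itself.
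\end{abstract}

\title[Words as stable letters]{Words as stable letters and one-relator products of torsion-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

One-relator groups are now known to be coherent, by a theorem of Jaikin-Zapirain and Linton \cite{JL}. So are one-relator products of coherent locally indicable groups: Howie and Short \cite{HS} proved this for proper power relators, and Jaikin-Zapirain, Linton and S\'anchez-Peralta \cite{JLS} for the remaining ones. It is natural to ask how much of this theory holds for arbitrary torsion-free factors.

The difficulty arises at the very first step. The {\em Freiheitssatz} for $(A*B)/\<\<R\>\>$, where $R$ is not conjugate into $A$ or $B$, is the assertion that $A$ and $B$ embed in this group. It is due to \Brodsky\ \cite{Br}, Howie \cite{H1} and Short \cite{Sh} for locally indicable factors, and to Chen and Lodha \cite{CL} for left-orderable ones. For torsion-free factors, Edjvet and Howie \cite{EH} have proved it for relators of length at most $8$.

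The general torsion-free case is equivalent to a conjecture of Levin \cite{Le}. An equation $w(t)=1$, with $w\in G*\<t\>$, is {\em solvable over $G$} if it has a solution in some group containing $G$. Levin conjectured that this is so whenever $G$ is torsion-free and $w$ is not conjugate into $G$. Call $w$ {\em singular} if the exponent sum of $t$ in $w$ is zero. Klyachko \cite{K} proved the conjecture for exponent sum $\pm1$, and a recent preprint \cite{OAI} solves all non-singular equations over all groups. The singular case remains open.

This paper falls short of proving Levin's conjecture, and it does not extend the coherence theorems. What we obtain are partial results which hold for every torsion-free group and for words of every length and exponent sum. The first says that any word can play the part of the stable letter in the theorem of Higman, Neumann and Neumann \cite{HNN}.

\begin{thmA}\label{stable}
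Let $G$ be a torsion-free group, let $w\in G*\<t\>$ be any element not in $G$, and let $\phi:C\to D$ be an isomorphism between subgroups of $G$. Then there are a torsion-free group $L$ containing $G$ and an element $t\in L$ such that
$$w(t)^{-1}\,c\,w(t)=\phi(c)\qquad\text{for all }c\in C.$$
Moreover, $G$ and $w(t)$ generate a copy of the HNN extension of $G$ defined by $\phi$.
\end{thmA}

Taking $\phi$ to be the identity map of $G$ gives the following.

\begin{cor}\label{central}
With $G$ and $w$ as above, there is an element $t$ of a torsion-free overgroup of $G$ such that $\<G,w(t)\>=G\times\<w(t)\>$.
\end{cor}

Thus every equation over a torsion-free group can be solved up to an error which centralises the group. If one could arrange in addition that $w(t)$ commutes with $t$, then factoring $\<w(t)\>$ out of $\<G,t\>$ would prove Levin's conjecture.

Our second result concerns substitution. We write $r(u)$ for the result of replacing $s$ by $u$ in a word $r\in G*\<s\>$.

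\begin{thmA}\label{subst}
Let $G$ be a torsion-free group, and let $\mathcal R\subset G*\<s\>$ be a set of singular words such that the system $r(s)=1$, $r\in\mathcal R$, is solvable over $G$. Let $u\in G*\<t\>$ be any element not in $G$. Then the system $r(u(t))=1$, $r\in\mathcal R$, is solvable over $G$. Indeed, $s\mapsto u$ induces an embedding
$$\<\,G,s\mid \mathcal R\,\>\longrightarrow\<\,G,t\mid r(u),\ r\in\mathcal R\,\>,$$
and every finite subgroup of the second group is conjugate into the first.
\end{thmA}

The point is that nothing is assumed about $u$. In particular, we do not know in general whether the equation $u(t)=1$ is solvable.

\medskip\noindent{\bf Example.}
Let $a$ and $b$ be non-trivial elements of a torsion-free group $G$. The equation $s^{-1}as=b$ is solvable in an HNN extension. Hence $u(t)^{-1}au(t)=b$ is solvable over $G$ for every $u\notin G$.

\medskip
For one-relator products we obtain a congruence extension theorem. It shows that the Freiheitssatz can be checked inside any subgroup generated by two conjugates of subgroups of the factors. No malnormality or small cancellation hypothesis is required.

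\begin{thmA}\label{twofactor}
Let $A$ and $B$ be torsion-free groups. Let $C$ and $D$ be non-trivial subgroups of $A*B$ which lie in two different conjugates of factors, so that $\<C,D\>=C*D$. Let $N$ be a normal subgroup of $C*D$ with $N\cap C=N\cap D=1$. Then $A$, $B$ and $(C*D)/N$ all embed in $(A*B)/\<\<N\>\>$ under the natural maps.
\end{thmA}

\begin{cor}\label{newFHS}
Let $A,B,C,D$ be as in Theorem \ref{twofactor}, and suppose that $R\in C*D$ is not conjugate into $A$ or $B$. Then the Freiheitssatz holds for $(A*B)/\<\<R\>\>$ in each of the following cases:
\begin{enumerate}
\item $C$ and $D$ are left-orderable;
\item $R$ has cyclically reduced length at most $8$ as an element of $C*D$.
\end{enumerate}
\end{cor}

Here $R$ may be arbitrarily long as an element of $A*B$. Its letters need not generate orderable subgroups of $A$ and $B$, since the elements which conjugate $C$ and $D$ into the factors are arbitrary. Theorem \ref{twofactor} also restricts the form of a shortest counterexample to the Freiheitssatz (Corollary \ref{shortest}).

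All of these results come from one theorem on equations. An element of $G*\<t\>$ which is not in $G$ has a {\em reduced form}
\begin{equation}\label{form}
u=g_0t^{\e_1}g_1t^{\e_2}\cdots g_{n-1}t^{\e_n}g_n\qquad (n\ge1,\ \e_i=\pm1,\ g_i\in G),
\end{equation}
in which $g_i\ne1$ whenever $0<i<n$ and $\e_i=-\e_{i+1}$. We call these particular $g_i$ the {\em turning coefficients} of $u$.

\begin{thmA}\label{main}
Let $G$ be a subgroup of a group $S$. Let $u\in G*\<t\>$ be an element not in $G$, all of whose turning coefficients have infinite order. Suppose that $z\in S$ satisfies
\begin{equation}\label{pos}
zh_1zh_2\cdots zh_k\ne1\qquad\text{for all }k\ge1\text{ and all }h_1,\dots,h_k\in G.
\end{equation}
Then $S$ embeds in $\<\,S,t\mid u=z\,\>$, and every finite subgroup of this group is conjugate into $S$.
\end{thmA}

\noindent{\bf Remarks.}
The group $S$ may have torsion, and the quotients in Theorems \ref{subst} and \ref{twofactor} need not be orderable. So these theorems have content even when $G$, $A$ and $B$ are free.

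The proof of Theorem \ref{main} is short, and it combines two existing ideas. The first is to orient the arcs of a picture by comparing heights, and then to count changes of direction. This goes back to Stallings \cite{St} and to Duncan and Howie \cite{DH}. Versions of it appear in the work of Helfer and Wise \cite{HW}, Louder and Wilton \cite{LW}, Howie and Short \cite{HS}, Chen and Lodha \cite{CL}, and Gonz\'alez, Mittal and Wood \cite{GMW}. In the last five of these papers the heights come from orderings of groups, or from stackings.

The second idea is that position along the relator can serve as a height when the coefficients have infinite order. I learnt this from the estimates of commutator length due to Chen \cite{Ch} and to Ivanov and Klyachko \cite{IK}, and it is closely related to Klyachko's method of car motions \cite{K,FR}. The relator $uz^{-1}$ has exponent sum $-1$ in $z$, so Theorem \ref{main} is a relative of the theorems in \cite{K,K2,FR}. There, however, $z$ would be the unknown, whereas here it is a coefficient and belongs to the group which is to be embedded. I know of no earlier source for Theorems \ref{stable}--\ref{twofactor}.

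\medskip
Section \ref{background} sets out our conventions for pictures and states the results that we quote. Theorem \ref{main} is proved in \S\ref{tech}. We deduce Theorems \ref{stable} and \ref{subst} in \S\ref{words}, and Theorem \ref{twofactor} and its corollaries in \S\ref{products}. In \S\ref{limits} we indicate where the method stops.

\section{Pictures and some known results}\label{background}

Let $S$ be a group and let
$$R=t^{\e_1}c_1t^{\e_2}c_2\cdots t^{\e_n}c_n\in S*\<t\>\qquad(n\ge2,\ \e_i=\pm1,\ c_i\in S)$$
be cyclically reduced. This means that $c_i\ne1$ whenever $\e_i=-\e_{i+1}$, with indices taken modulo $n$. We use the pictures of Bogley and Pride \cite{BP}, with the following notation.

A {\em spherical picture} for $R$ is a finite, non-empty, connected graph embedded in the oriented $2$-sphere, subject to conditions (P1)--(P3) below. Its vertices are drawn as small {\em discs}, its edges are called {\em arcs}, and the components of its complement are called {\em regions}. Loops and multiple arcs are allowed.

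\begin{itemize}
\item[(P1)] Each disc $\Delta$ has a sign $\sigma(\Delta)=\pm1$ and meets exactly $n$ ends of arcs. These ends are numbered $1,\dots,n$ in cyclic order, clockwise if $\sigma(\Delta)=1$ and anticlockwise if $\sigma(\Delta)=-1$.
\item[(P2)] If an arc joins end $i$ of $\Delta$ to end $j$ of $\Delta'$, then
$$\sigma(\Delta)\e_i=-\sigma(\Delta')\e_j.$$
\end{itemize}

The segment of $\partial\Delta$ which follows end $i$, in the direction of the numbering, is the $i$th {\em corner} of $\Delta$. Crossing it in that direction we read $c_i$, and crossing it in the other direction we read $c_i^{-1}$. Since the graph is connected, each region is an open disc whose boundary is a single closed walk, made of arcs and corners in alternation. The product of the elements read along this walk is the {\em label} of the region. It is defined up to conjugation and inversion.

\begin{itemize}
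\item[(P3)] With at most one exception, every region has label $1$ in $S$.
\end{itemize}

An arc whose two ends have the same number is called a {\em dipole}. By (P2) it joins discs of opposite signs, and these two discs form a cancelling pair. So it is a dipole in the sense of \cite{BP}.

\begin{thm}[Bogley and Pride {\cite[Theorems 1.1 and 1.4]{BP}}]\label{BP}
Suppose that $R$ is not a proper power and is not a cyclic permutation of $R^{-1}$. If every spherical picture for $R$ contains a dipole, then $S$ embeds in $\<\,S,t\mid R\,\>$, and every finite subgroup of this group is conjugate into $S$.
\end{thm}

The exceptional region in (P3) is what makes the embedding statement work. If a non-trivial element of $S$ dies in the quotient, then it is the boundary label of a planar picture. Such a picture with the fewest discs has no dipole. Any innermost component of it is a spherical picture in the above sense, the outer region being the exceptional one.

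The following two theorems are needed only for Corollary \ref{newFHS}.

\begin{thm}[Chen and Lodha \cite{CL}]\label{CL}
Let $C$ and $D$ be left-orderable groups, and let $R\in C*D$ be an element not conjugate into $C$ or $D$. Then $C$ and $D$ embed in $(C*D)/\<\<R\>\>$.
\end{thm}

\begin{thm}[Edjvet and Howie \cite{EH}]\label{EH}
Let $C$ and $D$ be torsion-free groups, and let $R\in C*D$ be cyclically reduced, of length at least $2$ and at most $8$. Then $C$ and $D$ embed in $(C*D)/\<\<R\>\>$.
\end{thm}

\section{The key technical theorem}\label{tech}

Throughout this section $G$, $S$, $u$ and $z$ are as in Theorem \ref{main}, and $u$ is written in the form (\ref{form}). If $n=1$, then the relation $u=z$ merely expresses $t$ as an element of $S$, and there is nothing to prove. So assume that $n\ge2$.

Put $c:=g_nz^{-1}g_0$. Then $uz^{-1}$ is conjugate to
$$R:=t^{\e_1}g_1t^{\e_2}\cdots g_{n-1}t^{\e_n}c.$$
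Thus, in the notation of \S\ref{background}, we have $c_i=g_i$ for $i<n$ and $c_n=c$.

\begin{lem}\label{relator}
For all $k\ge1$ and $h_1,\dots,h_k\in G$ we have
\begin{equation}\label{posc}
ch_1ch_2\cdots ch_k\ne1.
\end{equation}
The word $R$ is cyclically reduced, is not a proper power, and is not a cyclic permutation of $R^{-1}$.
\end{lem}

\begin{proof}
The inverse of the product in (\ref{posc}) is conjugate to a product of the form in (\ref{pos}), so it is non-trivial.

Taking $k=1$ shows that $c\notin G$. In particular $c\ne1$, so $R$ is cyclically reduced. Since $c$ is the only coefficient of $R$ outside $G$, the word $R$ is not a proper power. For the same reason, if $R$ were a cyclic permutation of $R^{-1}$ then we would have $c=c^{-1}$. This contradicts (\ref{posc}) with $k=2$.
\end{proof}

Now let $\mathcal P$ be a spherical picture for $R$ which has no dipole. The two ends of each arc carry different numbers from $\{1,\dots,n\}$. Regard these numbers as integers, rather than as residues modulo $n$, and direct each arc from the end with the smaller number (its {\em tail}) to the end with the larger number (its {\em head}). Then:
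\begin{equation}\label{extreme}
\text{at every disc, end $1$ is a tail and end $n$ is a head.}
\end{equation}

Say that a corner is {\em smooth} if it lies between a head and a tail, and {\em sharp} if it lies between two heads or between two tails.

\begin{lem}\label{discs}
Every disc of $\mathcal P$ has at least two smooth corners.
\end{lem}

\begin{proof}
By (\ref{extreme}), both heads and tails occur at the disc. So in one circuit of the disc we pass at least once from a tail to a head, and at least once from a head to a tail.
\end{proof}

\begin{lem}\label{regions}
Every region of $\mathcal P$ with label $1$ has at least two sharp corners.
\end{lem}

\begin{proof}
Follow the boundary walk of the region. The direction of the arcs, relative to the walk, is preserved at a smooth corner and reversed at a sharp one. So the number of sharp corners is even, and it suffices to rule out the possibility that there are none.

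Suppose that there are none. Then we can traverse the boundary in such a way that every arc is followed from its tail to its head. Let $\kappa_1,\dots,\kappa_d$ be the corners in the order in which we meet them, with subscripts taken modulo $d$. Suppose that we enter $\kappa_m$ at the end numbered $i_m$ and leave it at the end numbered $j_m$. The first of these ends is a head and the second is a tail. The arc after $\kappa_m$ runs from an end numbered $j_m$ to an end numbered $i_{m+1}$, so
\begin{equation}\label{rise}
i_{m+1}-j_m\ge1\qquad\text{for all }m.
\end{equation}

\medskip\noindent{\bf Case 1.} Some $\kappa_m$ is the $n$th corner of its disc.

The $n$th corner lies between ends $n$ and $1$. By (\ref{extreme}), our walk must enter any such corner at end $n$ and leave it at end $1$. So every such corner contributes $c$ to the label, and never $c^{-1}$. All other corners contribute elements of $G$. Hence the label is conjugate to a product of the form (\ref{posc}), and is non-trivial. This is a contradiction.

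\medskip\noindent{\bf Case 2.} No $\kappa_m$ is an $n$th corner.

In this case $j_m-i_m=\pm1$ as integers, for every $m$. Together with (\ref{rise}), this gives
$$0=\sum_{m=1}^d(j_m-i_m)+\sum_{m=1}^d(i_{m+1}-j_m)\ \ge\ -d+d=0.$$
Equality must therefore hold in every term. So $j_m=i_m-1$ and $i_{m+1}=j_m+1$ for all $m$. It follows that there is a single index $i$, with $0<i<n$, such that $j_m=i$ and $i_m=i+1$ for all $m$. Thus each $\kappa_m$ is an $i$th corner, crossed against the direction of the numbering, and the label of the region is $g_i^{-d}$.

Our walk keeps the region on one side throughout. So it travels either clockwise around all the discs that it meets, or anticlockwise around all of them. As it always travels against the numbering, these discs all have the same sign, by (P1). Each arc of the walk joins an end numbered $i$ to an end numbered $i+1$, so (P2) gives $\e_i=-\e_{i+1}$. Hence $g_i$ is a turning coefficient of $u$, and has infinite order. So $g_i^{-d}\ne1$, which is again a contradiction.
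\end{proof}

\begin{thm}\label{dipole}
Every spherical picture for $R$ contains a dipole.
\end{thm}

\begin{proof}
Suppose that $\mathcal P$ has no dipole, and that it has $V$ discs, $E$ arcs and $F$ regions. There are $2E$ corners in all, and each belongs to one disc and to one region. By Lemma \ref{discs}, at least $2V$ of them are smooth. By Lemma \ref{regions} and (P3), at least $2(F-1)$ of them are sharp. Therefore
$$2E\ge2V+2(F-1),$$
that is, $V-E+F\le1$. But $\mathcal P$ is a connected graph on the sphere, so $V-E+F=2$.
\end{proof}

\begin{pfof}{Theorem \ref{main}}
We have $\<\,S,t\mid u=z\,\>=\<\,S,t\mid R\,\>$. Lemma \ref{relator} and Theorem \ref{dipole} verify the hypotheses of Theorem \ref{BP}, which gives both conclusions.
\end{pfof}

\section{Stable letters and substitution}\label{words}

We shall verify (\ref{pos}) by means of the following observation.

\begin{lem}\label{graded}
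Let $G$ be a subgroup of $S$ and let $z\in S$. Suppose that there is a homomorphism $\chi$ from $\<G,z\>$ to some group, such that $\chi(G)$ is trivial and $\chi(z)$ has infinite order. Then {\rm(\ref{pos})} holds.
\end{lem}

\begin{proof}
The image of $zh_1\cdots zh_k$ is $\chi(z)^k$, which is non-trivial.
\end{proof}

Note also that, when $G$ is torsion-free, the hypothesis on turning coefficients in Theorem \ref{main} holds for every $u\notin G$.

\begin{pfof}{Theorem \ref{stable}}
Form the HNN extension
$$S:=\<\,G,z\mid z^{-1}cz=\phi(c),\ c\in C\,\>.$$
It contains $G$, it is torsion-free, and it has a homomorphism to $\Z$ which kills $G$ and sends $z$ to $1$. By Lemma \ref{graded} and Theorem \ref{main}, the group $S$ embeds in $L:=\<\,S,t\mid w=z\,\>$. Every finite subgroup of $L$ is conjugate into $S$, so $L$ is torsion-free. Finally $w(t)=z$ in $L$, and so $\<G,w(t)\>=S$.
\end{pfof}

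Because $L$ is again torsion-free, the construction can be repeated.

\begin{cor}\label{closed}
Every torsion-free group embeds in a torsion-free group $K$ with the following property. For every $w\in K*\<t\>$ not in $K$, and every isomorphism $\phi$ between finitely generated subgroups of $K$, there is an element $t\in K$ such that conjugation by $w(t)$ induces $\phi$.
\end{cor}

\begin{proof}
Let $K_0$ be the given group. Having constructed $K_m$, well-order the set of pairs $(w,\phi)$ defined over $K_m$. Apply Theorem \ref{stable} to each pair in turn, taking unions at limit stages. This is legitimate because a word which is non-constant over $K_m$ remains so over any larger group. Let $K_{m+1}$ be the resulting torsion-free group, and put $K:=\bigcup_mK_m$. Every pair $(w,\phi)$ as in the statement is defined over some $K_m$, and so has a solution in $K_{m+1}$.
\end{proof}

\begin{pfof}{Theorem \ref{subst}}
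Put $S:=\<\,G,s\mid\mathcal R\,\>$. Since the system is solvable over $G$, the group $G$ embeds in $S$. Since all the words in $\mathcal R$ are singular, there is a homomorphism $S\to\Z$ which kills $G$ and sends $s$ to $1$. By Lemma \ref{graded}, Theorem \ref{main} applies with $z=s$. So $S$ embeds in $\<\,S,t\mid u=s\,\>$, and every finite subgroup of that group is conjugate into $S$. Eliminating the generator $s$ identifies that group with $\<\,G,t\mid r(u),\ r\in\mathcal R\,\>$.
\end{pfof}

We also record a direct case of Levin's conjecture.

\begin{cor}\label{coefficient}
Let $w=t^{\e_1}c_1\cdots t^{\e_n}c_n$ be a cyclically reduced word over a torsion-free group $S$, and put $S_0:=\<c_1,\dots,c_n\>$. Suppose that some $c_i$ has infinite order modulo the normal closure in $S_0$ of the $c_j$ with $j\ne i$. Then $w=1$ has a solution in a torsion-free group containing $S$.
\end{cor}

\begin{proof}
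After a cyclic permutation we may assume that $i=n$. Put $G:=\<c_1,\dots,c_{n-1}\>$, $z:=c_n^{-1}$ and $u:=wz$. Apply Lemma \ref{graded}, with $\chi$ the quotient map from $S_0$ to $S_0/\<\<G\>\>$, and then Theorem \ref{main}.
\end{proof}

\section{One-relator products}\label{products}

\begin{pfof}{Theorem \ref{twofactor}}
Let $G:=A\times B$, which is torsion-free. Define $\theta:A*B\to G*\<t\>$ by
$$\theta(a)=a\quad(a\in A),\qquad\theta(b)=t^{-1}bt\quad(b\in B).$$
Each of $C$ and $D$ lies in a conjugate of $A$ or of $B$. So there are elements $p,q\in G*\<t\>$ and injective homomorphisms $\gamma:C\to G$ and $\delta:D\to G$ such that
$$\theta(c)=p^{-1}\gamma(c)p\quad(c\in C),\qquad\theta(d)=q^{-1}\delta(d)q\quad(d\in D).$$
Put $u:=qp^{-1}$, and define $\theta'(x):=p\,\theta(x)\,p^{-1}$ for $x\in A*B$. Then
\begin{equation}\label{theta}
\theta'(c)=\gamma(c),\qquad\theta'(d)=u^{-1}\delta(d)u.
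\end{equation}

We claim that $u\notin G$. Choose non-trivial elements $c\in C$ and $d\in D$. In the Bass--Serre tree of $A*B$ each of them fixes exactly one vertex, and these two vertices are distinct. Hence $cd$ fixes no vertex, and so is conjugate to a word $a_1b_1\cdots a_kb_k$ with $k\ge1$ and with all $a_i\in A$ and $b_i\in B$ non-trivial. The image of this word under $\theta$ is cyclically reduced and has $2k$ occurrences of $t^{\pm1}$. Thus $\theta'(cd)\notin G$, and the claim follows from (\ref{theta}).

Let $P:=(C*D)/N$, and write $x\mapsto\bar x$ for the quotient map. By hypothesis this map is injective on $C$ and on $D$. We may therefore form the amalgamated free product $S_1$ of $G$ and $P$ in which $\gamma(c)$ is identified with $\bar c$ for each $c\in C$. We may then form the HNN extension
$$S:=\<\,S_1,z\mid z^{-1}\delta(d)z=\bar d,\ d\in D\,\>.$$
Both $G$ and $P$ embed in $S$. There is a homomorphism $S\to\Z$ which kills $S_1$ and sends $z$ to $1$. By Lemma \ref{graded} and Theorem \ref{main}, the group $S$ embeds in $L:=\<\,S,t\mid u=z\,\>$.

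Let $\psi:A*B\to L$ be the composite of $\theta'$ with the natural map $G*\<t\>\to L$. Its restrictions to $A$ and to $B$ are conjugates of the inclusions of these groups in $L$, so they are injective. By (\ref{theta}),
$$\psi(c)=\gamma(c)=\bar c\qquad\text{and}\qquad\psi(d)=z^{-1}\delta(d)z=\bar d.$$
So the restriction of $\psi$ to $C*D$ is the quotient map onto $P\le L$. In particular $\psi$ kills $N$, and so factors through $Q:=(A*B)/\<\<N\>\>$. The composites of the natural maps $A\to Q$, $B\to Q$ and $P\to Q$ with the induced map $Q\to L$ are all injective. Hence these natural maps are injective.
\end{pfof}

\begin{pfof}{Corollary \ref{newFHS}}
Since $R$ is not conjugate into $A$ or $B$, it is not conjugate in $C*D$ into $C$ or $D$. Let $N$ be the normal closure of $R$ in $C*D$. Then $N\cap C=N\cap D=1$, by Theorem \ref{CL} in the first case and by Theorem \ref{EH} in the second. The normal closures of $N$ and of $R$ in $A*B$ coincide, so Theorem \ref{twofactor} applies.
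\end{pfof}

\begin{cor}\label{shortest}
Suppose that the Freiheitssatz fails for some one-relator product of torsion-free groups. Among all such products, choose $(A*B)/\<\<R\>\>$ with $R$ of least cyclically reduced length. Then $R$ does not lie in the subgroup generated by the stabilisers of any two non-adjacent vertices of the Bass--Serre tree of $A*B$.
\end{cor}

\begin{proof}
Suppose that $R\in\<C,D\>$, where $C$ and $D$ are the stabilisers of two vertices at distance $\ell\ge2$. Then $R$ is conjugate in $C*D$ to a word $c_1d_1\cdots c_kd_k$ with $k\ge1$ and all letters non-trivial. Since edge stabilisers are trivial, this element has translation length $2k\ell$ in the tree, and this is the cyclically reduced length of $R$ in $A*B$.

As $2k<2k\ell$, and $C$ and $D$ are torsion-free, the choice of $R$ implies that $C$ and $D$ embed in $(C*D)/\<\<R\>\>$. By Theorem \ref{twofactor}, the groups $A$ and $B$ embed in $(A*B)/\<\<R\>\>$. This is a contradiction.
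\end{proof}

\section{The limits of the method}\label{limits}

Neither hypothesis of Theorem \ref{main} can simply be omitted. The equation $t^{-1}at=z$ has no solution if exactly one of $a$ and $z$ has finite order. Likewise, Theorem \ref{subst} fails for non-singular words: if $G=\<a\>$ is infinite cyclic, $\mathcal R=\{s^2\}$ and $u=t^{-1}at$, then the substituted equation forces $a^2=1$.

When $u$ is non-singular, the theorem of \cite{OAI} solves $u(t)=z$ for every $z$ in every group. Combined with Theorem \ref{subst}, it shows that if $r(s)=1$ is solvable over a torsion-free group $G$, and $u\notin G$, then $r(u(t))=1$ is solvable over $G$ except possibly when $r$ is non-singular and $u$ is singular. We have not used \cite{OAI} elsewhere.

Levin's conjecture itself concerns the equation $u(t)=z$ with $z\in G$, for which (\ref{pos}) already fails at $k=1$. In that situation Lemma \ref{discs} and Case 2 of Lemma \ref{regions} remain valid. What is lost is Case 1: there may be regions with label $1$ whose boundaries are directed cycles passing through the last corner of $R$. Each such region adds $1$ to the upper bound for $V-E+F$ in the proof of Theorem \ref{dipole}, and we do not know how to compensate for them.

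\begin{thebibliography}{99}

\bibitem{BP} W. A. Bogley and S. J. Pride, Aspherical relative presentations, {\em Proc. Edinburgh Math. Soc.} (2) {\bf 35} (1992), 1--39.

\bibitem{Br} S. D. \Brodsky, Equations over groups and groups with one defining relation, {\em Sibirsk. Mat. Zh.} {\bf 25} (1984), 84--103.

\bibitem{Ch} L. Chen, Spectral gap of scl in free products, {\em Proc. Amer. Math. Soc.} {\bf 146} (2018), 3143--3151.

\bibitem{CL} L. Chen and Y. Lodha, The Wiegold problem and free products of left-orderable groups, preprint, 2025.

\bibitem{DH} A. J. Duncan and J. Howie, The genus problem for one-relator products of locally indicable groups, {\em Math. Z.} {\bf 208} (1991), 225--237.

\bibitem{EH} M. Edjvet and J. Howie, On singular equations over torsion-free groups, arXiv:2001.07634.

\bibitem{FR} R. Fenn and C. Rourke, Klyachko's methods and the solution of equations over torsion-free groups, {\em Enseign. Math.} (2) {\bf 42} (1996), 49--74.

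\bibitem{GMW} A. Gonz\'alez, T. Mittal and A. Wood, One-relator products of left-orderable groups, arXiv:2611.33084.

\bibitem{HW} J. Helfer and D. T. Wise, Counting cycles in labeled graphs: the nonpositive immersion property for one-relator groups, {\em Int. Math. Res. Not.} (2016), 2813--2827.

\bibitem{HNN} G. Higman, B. H. Neumann and H. Neumann, Embedding theorems for groups, {\em J. London Math. Soc.} {\bf 24} (1949), 247--254.

\bibitem{H1} J. Howie, On pairs of $2$-complexes and systems of equations over groups, {\em J. Reine Angew. Math.} {\bf 324} (1981), 165--174.

\bibitem{HS} J. Howie and H. Short, Coherence and one-relator products of locally indicable groups, arXiv:2001.01627.

\bibitem{IK} S. V. Ivanov and A. A. Klyachko, Quasiperiodic and mixed commutator factorizations in free products of groups, {\em Bull. London Math. Soc.} {\bf 50} (2018), 832--844.

\bibitem{JL} A. Jaikin-Zapirain and M. Linton, On the coherence of one-relator groups and their group algebras, arXiv:2303.05976.

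\bibitem{JLS} A. Jaikin-Zapirain, M. Linton and P. S\'anchez-Peralta, Group pairs, coherence and Farrell--Jones Conjecture for $K_0$, arXiv:2510.23518.

\bibitem{K} A. A. Klyachko, A funny property of sphere and equations over groups, {\em Comm. Algebra} {\bf 21} (1993), 2555--2575.

\bibitem{K2} A. A. Klyachko, How to generalize known results on equations over groups, {\em Math. Notes} {\bf 79} (2006), 377--386.

\bibitem{Le} F. Levin, Solutions of equations over groups, {\em Bull. Amer. Math. Soc.} {\bf 68} (1962), 603--604.

\bibitem{LW} L. Louder and H. Wilton, Stackings and the $W$-cycles conjecture, {\em Canad. Math. Bull.} {\bf 60} (2017), 604--612.

\bibitem{OAI} OpenAI, Nonsingular systems of equations over arbitrary groups, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem{Sh} H. Short, {\em Topological methods in group theory: the adjunction problem}, Ph.D. thesis, University of Warwick, 1984.

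\bibitem{St} J. R. Stallings, A graph-theoretic lemma and group-embeddings, in {\em Combinatorial Group Theory and Topology}, Ann. of Math. Stud. {\bf 111}, Princeton Univ. Press, 1987, 145--155.

\end{thebibliography}

\end{document}
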